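\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\one}{\mathbf 1}
\newcommand{\diff}{\mathrm d}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\crit}{crit}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{procedure}[theorem]{Estimation procedure}
\newtheorem{remark}[theorem]{Remark}

\title{Oracle inequalities for survival curves in the Aalen multiplicative intensity model with unknown censoring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the prediction of a survival curve from covariates when no model is assumed to be true and the censoring depends on the covariates in an unknown way. Given any finite family of predictors, we construct a selection rule that satisfies a non-asymptotic oracle inequality for the uniform distance over the follow-up. It needs no densities and no model for the censoring. For the Kuiper distance we show that the best leading constant is exactly $1+2/q$, where $q$ is a lower bound on the probability of being followed up to the horizon. Uniformity in time is necessary: for the root mean square error that underlies the Brier score, an approximation error $\varepsilon$ forces every estimator to lose $\varepsilon^{2/3}$, and this exponent is sharp. We also show that no continuous scoring rule can replace our tests. As an application, we mimic the best sparse Cox model with an arbitrary baseline, with no condition on the dictionary. The main tool is a pathwise inequality for functions of bounded variation.
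\end{abstract}

\tableofcontents

\section{Introduction}

The prognosis of a patient is a curve: the probability of surviving beyond each time, given clinical and genomic covariates. Penalized Cox regression, survival forests and neural networks all produce such curves, and none of them is expected to be exactly right. Lemler \cite{Lemler} therefore set an agnostic goal: do nearly as well as the best member of a family, whether or not the family contains the truth. That paper reaches this goal for high-dimensional Cox models, with the error measured on the intensity.

We ask whether the goal can be reached for the survival curve itself, and for any family. Without censoring one would compare the predictions with the outcomes of a validation sample. With censoring, the usual remedy is to reweight the sample by the conditional law of the censoring time. But estimating that law is a problem of the same kind, and of the same dimension, as the one we started with. We show that this circle can be avoided, and we determine at what price.

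\subsection{Framework}

Let $Z$ be a covariate with values in any measurable space, $T>0$ a survival time, $C>0$ a censoring time, and $\tau<\infty$ a horizon. We observe independent copies $(Z_i,X_i,\delta_i)$, $i=1,\dots,n$, of $(Z,X,\delta)$, where
\[
X=\min(T,C,\tau),\qquad \delta=\one\{T\le \min(C,\tau)\}.
\]
Write $S_0(t|z)=\P(T>t\mid Z=z)$ and $\Lambda_0=-\log S_0$. We assume throughout:
\begin{itemize}
\item[$(\mathbf A_1)$] $T$ and $C$ are independent given $Z$, and $\Lambda_0(\cdot|z)$ is finite and continuous on $[0,\tau]$.
\end{itemize}
Put $N(t)=\delta\one\{X\le t\}$ and $Y(t)=\one\{X\ge t\}$. Then $N-\int Y\diff\Lambda_0$ is a martingale, which is Aalen's model in cumulative form (see Andersen et al. \cite{ABGK}). In particular, for bounded measurable $H$,
\begin{equation}\label{eq:aalen}
\E[\delta H(X,Z)]=\E\int_0^X H(t,Z)\,\diff\Lambda_0(t|Z).
\end{equation}
Here and below, $\int_0^x$ is an integral over $(0,x]$.

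A \emph{curve} is a measurable function $\Lambda(t|z)$ that is nondecreasing and right-continuous in $t$, with $\Lambda(0|z)=0$. It predicts the survival function $S=e^{-\Lambda}$. We are given a finite family $(\Lambda_m)_{m\in\M}$ of curves, deterministic or fitted on an independent sample, such that:
\begin{itemize}
\item[$(\mathbf A_2)$] $\Lambda_m(\tau|z)\le A$ for all $m$ and $z$, for some $A\ge1$.
\end{itemize}
This can be enforced by truncation. The letter $c$ denotes numerical constants that may change from line to line.

\subsection{Previous results}

The oracle inequalities that we know of are of two kinds.

Those of the first kind concern the intensity or the relative risk. See Reynaud-Bouret \cite{RB}, Comte et al. \cite{CGG} and Sart \cite{Sart} for model selection, and Lemler \cite{Lemler}, Huang et al. \cite{Huang} and Kong and Nan \cite{KN} for the Lasso. They do not require a model for the censoring, but they do not compare an estimator with the best predictor of the curve. A hazard that alternates between $0$ and $2$ on intervals of length $h$ gives a curve within $h$ of the unit exponential one. Yet the two hazards stay far apart in Kullback, Hellinger and quadratic distance. Moreover, the Breslow estimator and survival forests return step functions, which have no intensity.

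Those of the second kind use losses such as the Brier score, weighted by the inverse probability of censoring \cite{GS,KLD,ACP}. They require a consistent estimator of the conditional law of $C$. Han et al. \cite{Han}, Westling et al. \cite{Westling} and Munch and Gerds \cite{MG} choose the survival and censoring models jointly, so that a good model for the censoring must still be available. Rindt et al. \cite{Rindt} show that several common scores for censored data are not proper. The likelihood and the local scores of Dawid and Musio \cite{DM} are proper, but they involve the hazard.

Without censoring, selection among arbitrary distributions is well understood. The minimum distance estimator of Yatracos \cite{Yatracos} has leading constant $3$ in total variation \cite{DL}, and no selection rule does better \cite{BKM}.

\subsection{Our contribution}

We prove the following results. To our knowledge, the first is the only oracle inequality for arbitrary survival curves that leaves the conditional law of the censoring unrestricted.
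\begin{enumerate}
\item Under $(\mathbf A_1)$ and $(\mathbf A_2)$ alone, one can select a curve that is as close to the truth as the best one, uniformly over the follow-up. The loss is a numerical factor and a remainder of the optimal order $\sqrt{\log|\M|/n}$ (Theorem \ref{thm:main}).
\item For the Kuiper distance, the best leading constant is exactly $1+2/q$ (Theorem \ref{thm:kuiper}).
\item No $L_p$ norm in time with $p<\infty$ admits such an inequality, for any estimator. The best dependence on the approximation error $\varepsilon$ is $\varepsilon^{p/(p+1)}$. If the censoring density is bounded by $L$, an inequality for $p=2$ is restored, with a best constant of order $\sqrt L$ (Theorems \ref{thm:upper} and \ref{thm:lower}).
\item A continuous score that is proper under every censoring cannot tell two exponential laws apart (Proposition \ref{prop:score}).
\item One can mimic the best sparse Cox model with an arbitrary baseline. No restricted eigenvalue condition, localization or dictionary for the baseline is needed (Theorem \ref{thm:cox}).
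\end{enumerate}

Several ingredients are borrowed. Our statistics are sums of martingale residuals, as in the diagnostics of Lin et al. \cite{LWY}. We combine them as Baraud et al. \cite{BBS} do for $\rho$-estimators or, in Section \ref{sec:kuiper}, as Yatracos does. The lower bounds use the non-identifiability construction of Tsiatis \cite{Tsiatis}. The new step is to find weights that give a residual the right sign whatever the time at which the patient leaves the study. It rests on a pathwise inequality, close in spirit to those of Acciaio et al. \cite{Acciaio}, except that our integrand may anticipate. For this reason our results cover covariates known at time zero, and not internal time-dependent covariates.

Section 2 defines the loss and the procedure. Section 3 treats finite families and Section 4 the high-dimensional Cox model. Section 5 states the pathwise inequality. The proofs are in Section 6 and in the Appendix.

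\section{Estimation procedure}

\subsection{The loss function and the choice of a criterion}

For a difference $D$ of two curves, put
\[
D^*(x,z)=\sup_{t\le x}|D(t|z)|,\qquad \|D\|^2=\E\big[D^*(X,Z)^2\big].
\]
Thus $\|\Lambda-\Lambda_0\|$ measures the largest error made on a new patient during follow-up. It is finite for bounded $\Lambda$, because $\Lambda_0(X|Z)$ is stochastically smaller than a standard exponential variable. For survival functions and $1\le p\le\infty$ we also use
\[
\|S-S_0\|_p^2=\E\,\big\|S(\cdot|Z)-S_0(\cdot|Z)\big\|_{L_p[0,\tau]}^2 .
\]
The quantity $\|S-S_0\|_2^2$ is the excess integrated Brier score.

It would be natural to minimize the empirical mean of a score. The next proposition rules this out, even without covariates. Let $\mathcal F$ be the set of sub-distribution functions on $[0,\tau]$ that vanish at $0$, with the uniform distance. A score is a function $\ell(F;x,\delta)$, bounded and measurable in $(x,\delta)$ for each $F\in\mathcal F$. When $T$ has law $F_0$ and $C\equiv u$, its risk is
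\[
R_u(F,F_0)=\int_0^u\ell(F;t,1)\,\diff F_0(t)+(1-F_0(u))\,\ell(F;u,0).
\]

\begin{proposition}\label{prop:score}
Suppose that for every $u\in(0,\tau]$ the risk $R_u$ is continuous on $\mathcal F^2$ and satisfies $R_u(F_0,F_0)\le R_u(F,F_0)$ for all $F,F_0$. Then $R_\tau(F,F_0)=R_\tau(F_0,F_0)$ whenever $F$ and $F_0$ are exponential distribution functions.
\end{proposition}

We therefore compare the curves two at a time.

\subsection{Penalized selection procedure}

Let $D$ be a right-continuous function of bounded variation on $[0,\tau]$ with $D(0)=0$. For each $k\in\mathbb Z$ such that $2^k<D^*(\tau)$, put
\[
t_k=\inf\{t:|D(t)|>2^k\},\qquad \sigma_k=\operatorname{sign}D(t_k),\qquad
I_k=\Big\{t\le t_k:\inf_{s\in[t,t_k]}\sigma_kD(s)\ge2^{k-1}\Big\}.
\]
The window $I_k$ is the last stretch of the path before $|D|$ first exceeds $2^k$. Define
\begin{equation}\label{eq:H}
H_D=\sum_k2^k\sigma_k\one_{I_k}.
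\end{equation}
Note that $H_{-D}=-H_D$. When $D$ depends on $z$, we apply this construction for each $z$. The result is measurable in $(t,z)$, since by right-continuity the infima can be taken over countable sets.

For $m,m'\in\M$ and $D=\Lambda_m-\Lambda_{m'}$, let
\begin{equation}\label{eq:T}
T_n(m,m')=\frac1n\sum_{i=1}^n\Big\{\int_0^{X_i}H_D(t,Z_i)\,\diff\frac{\Lambda_m+\Lambda_{m'}}2(t|Z_i)-\delta_iH_D(X_i,Z_i)\Big\}.
\end{equation}
This statistic is antisymmetric, and large values are evidence against $m$.

\begin{procedure}\label{proc}
Fix weights $\Delta_m\ge0$ with $\sum_me^{-\Delta_m}\le1$, and let $\kappa=1632A^2/n$. Choose $\hat m$ minimizing
\[
\crit(m)=\max_{m'\in\M}\{T_n(m,m')-\kappa\Delta_{m'}\}+\kappa\Delta_m .
\]
\end{procedure}

With equal weights $\Delta_m=\log|\M|$, the penalties cancel. The procedure then has no tuning parameter and amounts to computing $|\M|^2$ sums of residuals.

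\section{Oracle inequalities for a finite family of curves}

\subsection{An oracle inequality under arbitrary censoring}

\begin{theorem}\label{thm:main}
Assume $(\mathbf A_1)$ and $(\mathbf A_2)$. For every $x>0$, with probability at least $1-e^{-x}$,
\[
\|\Lambda_{\hat m}-\Lambda_0\|\le\min_{m\in\M}\Big\{193\,\|\Lambda_m-\Lambda_0\|+576\,A\sqrt{\frac{\Delta_m+x}n}\Big\}.
\]
Consequently, $\E\|\Lambda_{\hat m}-\Lambda_0\|^2\le c\min_m\{\|\Lambda_m-\Lambda_0\|^2+A^2(\Delta_m+1)/n\}$.
\end{theorem}

We have not tried to optimize the constants. They do not depend on the censoring, and no positivity condition is imposed. Such a condition is only needed to say something about the whole interval $[0,\tau]$:
\begin{itemize}
\item[$(\mathbf A_3)$] $\P(X=\tau\mid Z)\ge q$ almost surely, for some $q>0$.
\end{itemize}
Under $(\mathbf A_3)$ we have $q\,\E D^*(\tau,Z)^2\le\|D\|^2\le\E D^*(\tau,Z)^2$. Also, $|S-S_0|\le|\Lambda-\Lambda_0|\le e^A|S-S_0|$ when both curves are at most $A$. This gives the following corollary.

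\begin{corollary}\label{cor}
If in addition $(\mathbf A_3)$ holds and $\Lambda_0(\tau|Z)\le A$, then with probability at least $1-e^{-x}$,
\[
\|S_{\hat m}-S_0\|_\infty\le\frac1{\sqrt q}\min_{m\in\M}\Big\{193\,e^A\|S_m-S_0\|_\infty+576\,A\sqrt{\frac{\Delta_m+x}n}\Big\}.
\]
\end{corollary}

\begin{remark}
The order $\sqrt{\log|\M|/n}$ is already optimal without censoring, when $\Lambda_0$ belongs to the family and $\log|\M|\le n$. This is the standard Fano argument \cite[Chapter 2]{Tsybakov}. It applies to constant hazards $1+\eta\omega_j$ on $k\asymp\log|\M|$ equally likely cells of the covariate space, with $\omega$ in a Varshamov--Gilbert code and $\eta^2\asymp k/n$.
\end{remark}

\subsection{The optimal leading constant}\label{sec:kuiper}

The price of censoring can be computed exactly for the mean Kuiper distance
\[
d(\Lambda,\Lambda')=\E\osc\big((\Lambda-\Lambda')(\cdot|Z)\big),\qquad \osc(D)=\sup_{u,v\in[0,\tau]}|D(v)-D(u)|.
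\]
Note that $D^*(\tau)\le\osc(D)\le2D^*(\tau)$.

For $D=(\Lambda_m-\Lambda_{m'})(\cdot|z)$, choose $u\le v$ in $(\mathbb Q\cap[0,\tau])\cup\{\tau\}$ and a sign $\sigma$ such that $\sigma(D(v)-D(u))\ge\osc(D)-1/n$. We take the first such triple in a fixed enumeration, and put $J_{mm'}(\cdot,z)=\sigma\one_{(u,v]}$. Let
\[
V_n(m,m';l)=\frac1n\sum_{i=1}^n\Big\{\int_0^{X_i}J_{mm'}(t,Z_i)\,\diff\Lambda_l(t|Z_i)-\delta_iJ_{mm'}(X_i,Z_i)\Big\},
\]
and let $\tilde m$ minimize $l\mapsto\max_{m,m'}|V_n(m,m';l)|$. This rule does not use $q$.

\begin{theorem}\label{thm:kuiper}
(i) Under $(\mathbf A_1)$--$(\mathbf A_3)$, with probability at least $1-e^{-x}$,
\[
d(\Lambda_{\tilde m},\Lambda_0)\le\Big(1+\frac2q\Big)\min_md(\Lambda_m,\Lambda_0)+\frac1q\Big(A\sqrt{\frac{8(\log(2|\M|^3)+x)}n}+\frac1n\Big).
\]
(ii) Let $\tau=1$, $0<q<1$ and $1\le\gamma<1+2/q$. There are two curves bounded by $1$ and a number $\varepsilon>0$ with the following property. For every $n$ and every rule that selects one of the two curves, there is a law satisfying $(\mathbf A_1)$ and $(\mathbf A_3)$ under which, with probability at least $1/3$, the selected curve $\hat\Lambda$ satisfies
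\[
d(\hat\Lambda,\Lambda_0)\ge\gamma\min_md(\Lambda_m,\Lambda_0)+\varepsilon .
\]
\end{theorem}

As $q\to1$, the constant tends to the value $3$ known for uncensored density estimation.

\subsection{Particular case: the Brier score}

In this subsection $\tau=1$ and the curves $\Lambda_m$ have hazards bounded by $2$. Let $\mathcal P(\infty)$ be the set of laws satisfying $(\mathbf A_1)$ for which the hazard of $T$ is bounded by $2$ and $\P(C\ge1\mid Z)\ge1/3$. For $1\le L<\infty$, let $\mathcal P(L)$ be the subset on which $C$ has a conditional density bounded by $L$ on $[0,1)$. Put
\[
\varepsilon_p=\min_m\|S_m-S_0\|_p,\qquad r_n=\sqrt{(\log|\M|+x)/n}.
\]

\begin{theorem}\label{thm:upper}
(i) For every law in $\mathcal P(\infty)$ and $1\le p<\infty$, Procedure \ref{proc} with equal weights satisfies, with probability at least $1-e^{-x}$,
\[
\|S_{\hat m}-S_0\|_p\le c\,\big(\varepsilon_p^{p/(p+1)}+r_n\big).
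\]
(ii) For $L<\infty$ there is a selection rule $\check m$, depending on $L$, such that for every law in $\mathcal P(L)$, with probability at least $1-e^{-x}$,
\[
\|S_{\check m}-S_0\|_2\le c\,\big(\sqrt L\,\varepsilon_2+r_n\big).
\]
\end{theorem}

Both bounds are sharp, even among estimators that may leave the family.

\begin{theorem}\label{thm:lower}
Let $1\le p<\infty$ and $0<h\le80^{-p}$. There are two curves with hazards bounded by $2$ and with the following property. For every $n$ and every estimator $\hat S$, there is a law in $\mathcal P(1/h)$ for which
\[
\varepsilon_p\le h^{1+1/p}\qquad\text{and}\qquad\P\big(\|\hat S-S_0\|_p\ge h/80\big)\ge1/3 .
\]
\end{theorem}

Letting $h\to0$ shows that the exponent $p/(p+1)$ cannot be improved. Hence, among the norms $\|\cdot\|_p$, only $p=\infty$ admits an oracle inequality with a finite leading constant over $\mathcal P(\infty)$. Taking $p=2$ and $h=1/L$ shows that the leading constant over $\mathcal P(L)$ is at least $\sqrt L/80$ when $L\ge6400$. These obstructions do not disappear as the sample grows.

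\section{An oracle inequality for the high-dimensional Cox model}

Let $f_1,\dots,f_M$ be arbitrary real measurable functions of the covariates. Write $f_\beta=\sum_j\beta_jf_j$, and let $|\beta|_0$ be the number of nonzero coordinates of $\beta$. We compete with all the curves
\[
\Lambda_{B,b,\beta}(t|z)=B(t)\,r_{b,\beta}(z),\qquad r_{b,\beta}=\min(1,e^{b+f_\beta}),
\]
where $b\in\mathbb R$, $\beta\in\mathbb R^M$, and $B$ is nondecreasing and right-continuous with $B(0)=0$ and $B(\tau)\le A$. These include every Cox curve $B_0(t)e^{f_\beta(z)}$ bounded by $A$.

Suppose that we have three independent samples of size $n\ge2$.

\begin{procedure}\label{proc:cox}\leavevmode
\begin{enumerate}
\item On the first sample, for each $J\subset\{1,\dots,M\}$, classify the functions $r_{b,\beta}$ with rational parameters and with $\beta$ supported in $J$ according to the vector $(\lceil nr_{b,\beta}(Z_i)\rceil)_{i\le n}$. Keep the first function of each class, in a fixed enumeration.
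\item On the second sample, for each function $r$ that was kept, put $w(t)=\sum_ir(Z_i)^2Y_i(t)$ and
\begin{equation}\label{eq:B}
\hat B_r(t)=\min\Big(A,\ \sum_ir(Z_i)\int_0^t\frac{\one\{w\ge1\}}w\,\diff N_i\Big).
\end{equation}
\item On the third sample, apply Procedure \ref{proc} to the curves $r\hat B_r$. Give the weight $(|J|+1)\log(2Mn^2)$ to those that come from $J$. Call the result $\hat\Lambda$.
\end{enumerate}
\end{procedure}

Formula \eqref{eq:B} is a stopped version of Aalen's least squares estimator \cite{ABGK}.

\begin{theorem}\label{thm:cox}
Under $(\mathbf A_1)$,
\[
\E\|\hat\Lambda-\Lambda_0\|^2\le c\inf_{B,b,\beta}\Big\{\|\Lambda_{B,b,\beta}-\Lambda_0\|^2+A^2\,\frac{(|\beta|_0+1)\log(Mn)}n\Big\}.
\]
\end{theorem}

The remainder has the fast order obtained in \cite{Lemler}, and the infinite-dimensional baseline costs only $\log n/n$. Procedure \ref{proc:cox} searches over supports and does not run in polynomial time. Even in linear regression, we know of no polynomial-time method with this rate for every design (see Chandrasekaran et al. \cite{CMS}). When computation matters, Theorem \ref{thm:main} can be applied directly to the fits along a Lasso path, together with any competing predictors.

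\section{A pathwise inequality}

By \eqref{eq:aalen}, a residual weighted by $H$ and computed under a curve $\Lambda$ has mean $\E\int_0^XH\,\diff(\Lambda-\Lambda_0)$. To separate two curves with difference $D$, we need $\int_0^xH\,\diff D$ to be positive for every $x$, since the law of $X$ is unknown. To tolerate misspecification, we need $\int_0^xH\,\diff V$ to be small whenever $V$ is uniformly small. The choice $H=\operatorname{sign}(D')$ meets the first requirement but not the second. The weight \eqref{eq:H} meets both.

\begin{theorem}\label{thm:path}
Let $D$ and $V$ be right-continuous functions of bounded variation on $[0,\tau]$ that vanish at $0$. For every $x\in[0,\tau]$,
\[
\int_0^xH_D\,\diff D\ge\frac{D^*(x)^2}6,\qquad
\Big|\int_0^xH_D\,\diff V\Big|\le8D^*(x)V^*(x),\qquad
|H_D(x)|\le4D^*(x).
\]
\end{theorem}

The next proposition turns such bounds into an oracle inequality. We shall use it with two different families of weights.

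\begin{proposition}\label{prop:select}
Assume $(\mathbf A_1)$ and $(\mathbf A_2)$. Let $\tn\cdot$ be a seminorm on the span of $\Lambda_0$ and the $\Lambda_m$, and let $0<a\le1\le v$ and $b>0$. Suppose that to each $D=\Lambda_m-\Lambda_{m'}$ is attached a measurable function $H_D$ such that $H_{-D}=-H_D$, $|H_D|\le vA$, and
\begin{gather*}
\E\int_0^XH_D\,\diff D\ge a\tn D^2,\qquad
\E\sup_{t\le X}H_D(t,Z)^2\le v^2\tn D^2,\\
\Big|\E\int_0^XH_D\,\diff(\Lambda_{m'}-\Lambda_0)\Big|\le b\,\tn D\,\tn{\Lambda_{m'}-\Lambda_0}.
\end{gather*}
Run Procedure \ref{proc} with these functions and with $\kappa=17A^2v^2/(an)$. Then, with probability at least $1-e^{-x}$,
\[
\tn{\Lambda_{\hat m}-\Lambda_0}\le\min_m\Big\{\Big(1+\frac{4b}a\Big)\tn{\Lambda_m-\Lambda_0}+\frac{24vA}a\sqrt{\frac{\Delta_m+x}n}\Big\}.
\]
\end{proposition}

\section{Proofs}

\subsection{Proof of Theorem \ref{thm:path}}

Fix $k$ with $2^k<D^*(\tau)$. By right-continuity, $\sigma_kD(t_k)\ge2^k$, and $I_k$ is a closed interval $[u_k,t_k]$. We have $u_k>0$ because $D(0)=0$. For every $t<u_k$ there is $s\in[t,u_k)$ with $\sigma_kD(s)<2^{k-1}$. Hence
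\[
\sigma_kD(u_k-)\le2^{k-1}.
\]
Call $k$ active if $u_k\le x$. Only active indices contribute to $H_D$ on $[0,x]$. For such an index, $x\wedge t_k\in I_k$, so that $2^{k-1}\le D^*(x)$. Therefore $\sum_{k\text{ active}}2^k\le4D^*(x)$, which proves the third bound. By dominated convergence,
\[
\int_0^xH_D\,\diff V=\sum_{k\text{ active}}2^k\sigma_k\{V(x\wedge t_k)-V(u_k-)\},
\]
which proves the second.

Now take $V=D$. Every term is nonnegative, since $\sigma_kD(x\wedge t_k)\ge2^{k-1}$. If $2^k<D^*(x)$, then $t_k\le x$ and the term is at least $2^k\cdot2^{k-1}$. We may assume $D^*(x)>0$. Let $K$ be the largest integer with $2^K<D^*(x)$, so that $2^K\ge D^*(x)/2$. The sum is at least $\frac12\sum_{k\le K}4^k=\frac234^K\ge D^*(x)^2/6$. \qed

\subsection{Proof of Proposition \ref{prop:select}}

Write $e_m=\tn{\Lambda_m-\Lambda_0}$ and $d_{mm'}=\tn{\Lambda_m-\Lambda_{m'}}$. Let $\xi$ be one summand of $T_n(m,m')$. Since $(\Lambda_m+\Lambda_{m'})/2-\Lambda_0=D/2+(\Lambda_{m'}-\Lambda_0)$, identity \eqref{eq:aalen} gives
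\[
\E\xi\ge\frac a2d_{mm'}^2-b\,d_{mm'}e_{m'}\ge\frac a4d_{mm'}^2-\frac{b^2}ae_{m'}^2 .
\]
Moreover $|\xi|\le2A\sup_{t\le X}|H_D|$, so $|\xi|\le2vA^2$ and $\E\xi^2\le4A^2v^2d_{mm'}^2$. By Bernstein's inequality \cite[Theorem 2.10]{BLM}, with probability at least $1-e^{-u}$,
\[
\E\xi-T_n(m,m')\le\sqrt{\frac{8A^2v^2d_{mm'}^2u}n}+\frac{2vA^2u}{3n}\le\frac a8d_{mm'}^2+\kappa u .
\]
Take $u=\Delta_m+\Delta_{m'}+x$ and apply a union bound. With probability at least $1-e^{-x}$, for all $m$ and $m'$,
\begin{equation}\label{eq:good}
T_n(m,m')\ge\frac a8d_{mm'}^2-\frac{b^2}ae_{m'}^2-\kappa(\Delta_m+\Delta_{m'}+x).
\end{equation}

Fix $m$ and put $\rho=b^2e_m^2/a+2\kappa\Delta_m+\kappa x$. Applying \eqref{eq:good} to the pairs $(m',m)$ and using antisymmetry gives $\crit(m)\le\rho$. Applying it to $(\hat m,m)$ gives
\[
\crit(\hat m)\ge T_n(\hat m,m)-\kappa\Delta_m+\kappa\Delta_{\hat m}\ge\frac a8d_{\hat mm}^2-\rho .
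\]
Hence
\[
d_{\hat mm}^2\le\frac{16\rho}a\le\frac{16b^2}{a^2}e_m^2+\frac{32\kappa}a(\Delta_m+x).
\]
We conclude by the triangle inequality, as $32\cdot17\le24^2$. \qed

\subsection{Proof of Theorem \ref{thm:main}}

Apply Theorem \ref{thm:path} at $x=X$ for each value of $Z$, take expectations, and use the Cauchy--Schwarz inequality. Since $D^*\le A$, the assumptions of Proposition \ref{prop:select} hold for $\|\cdot\|$ with $a=1/6$, $b=8$ and $v=4$. The bound in expectation follows by integrating over $x$. \qed

\subsection{Proof of Theorem \ref{thm:kuiper}}

\emph{Part (i).} For $J=\sigma\one_{(u,v]}$ we have $\int_0^XJ\,\diff V=\sigma\{V(v\wedge X)-V(u\wedge X)\}$. By \eqref{eq:aalen}, it follows that $|\E V_n(m,m';l)|\le d(\Lambda_l,\Lambda_0)$.

Next, let $J$ be the weight attached to $D$. For $t\in(u,v]$,
\[
\sigma\{D(t)-D(u)\}=\sigma\{D(v)-D(u)\}-\sigma\{D(v)-D(t)\}\ge-1/n .
\]
Thus $\int_0^XJ\,\diff D\ge\osc(D)\one\{X=\tau\}-1/n$, and by $(\mathbf A_3)$,
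\begin{equation}\label{eq:sep}
\E V_n(m,m';m)-\E V_n(m,m';m')\ge q\,d(\Lambda_m,\Lambda_{m'})-1/n .
\end{equation}
The summands of $V_n$ lie in $[-A,A]$. By Hoeffding's inequality, with probability at least $1-e^{-x}$, all the $V_n(m,m';l)$ are within $\eta=A\sqrt{2(\log(2|\M|^3)+x)/n}$ of their means.

Let $m_0$ minimize $d(\Lambda_m,\Lambda_0)$, with minimum $d_0$. On this event the criterion at $m_0$, and hence at $\tilde m$, is at most $d_0+\eta$. The left side of \eqref{eq:sep} at $(m,m')=(\tilde m,m_0)$ is then at most $(d_0+2\eta)+d_0$. The triangle inequality gives (i).

\medskip
The lower bounds use the following lemma.

\begin{lemma}\label{lem:hide}
Consider a family of laws of independent variables $T$ and $C$, indexed by a type. Let $U$ be a random type, and let $Q$ be the law of $(X,\delta)$ when $U$ is drawn first. Let $Z$ be uniform on $[0,1]$, cut this interval into $K$ equal cells, and give cell $j$ the type $U_j$, where $U_1,\dots,U_K$ are independent copies of $U$. After averaging over the $U_j$, the law of the sample is within $n^2/K$ of $(\mathrm{Unif}\otimes Q)^{\otimes n}$ in total variation.
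\end{lemma}

\begin{proof}
The $Z_i$ fall in distinct cells with probability at least $1-n^2/K$. Given such $Z_i$, the pairs $(X_i,\delta_i)$ are independent with law $Q$.
\end{proof}

Note that $T$ and $C$ are independent given $Z$ for every realization of the types.

\medskip
\emph{Part (ii).} For $0\le\theta\le1/2$, let $\Lambda^\theta(t)=-\log(1-\theta(2t-1)_+)$. The difference of two such curves is monotone. So for $\theta,\theta'\le2\pi$ and $\pi$ small, its oscillation is $|\theta-\theta'|(1+O(\pi))$.

Fix a small $\pi>0$, and put $\eta=\pi^2$ and $g=q/(1-2\pi)<1$. The two candidates are $\Lambda^{\pi+\eta}$ and $\Lambda^{\pi-\eta}$. We define two scenarios, indexed by $\pm$, each with two types.
\begin{itemize}
\item With probability $1-\pi$, the curve has parameter $\theta_0=\pi\pm\eta$. We take $C=1/4$ with probability $1-g$, and $C=\infty$ otherwise.
\item With probability $\pi$, the curve has parameter $\theta_1=\pi\mp\eta(1-\pi)g/\pi$, and $C=\infty$.
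\end{itemize}
All parameters lie in $[0,2\pi]$, so $(\mathbf A_3)$ holds. The law $Q$ depends on the scenario only through $(1-\pi)g\theta_0+\pi\theta_1$, which is the same in both.

In scenario $\pm$, the mean over the type of the distance from the true curve to $\Lambda^{\pi\pm\eta}$ is
\[
\pi\,|\theta_1-(\pi\pm\eta)|\,(1+O(\pi))=\eta\,(q+O(\pi)).
\]
The mean distance to the other candidate is
\[
\big\{2\eta(1-\pi)+\pi\,|\theta_1-(\pi\mp\eta)|\big\}(1+O(\pi))=\eta\,(2+q+O(\pi)).
\]
Choose $\pi$ so small that, in both scenarios, the second mean exceeds $\gamma$ times the first by at least $2\varepsilon$, for some $\varepsilon>0$.

Now use Lemma \ref{lem:hide} and let $K\to\infty$. The actual distances converge in probability to these means. In one of the two scenarios, the rule selects the worse candidate with averaged probability at least $1/2-n^2/K$. For large $K$, some realization of the types therefore has the required property. \qed

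\subsection{Proof of Theorem \ref{thm:upper}}

On $\mathcal P(\infty)$, Assumption $(\mathbf A_3)$ holds with $q=e^{-2}/3$, and all curves are bounded by $A=2$. Differences of survival functions and of cumulative hazards are therefore equivalent up to the factor $e^2$.

\emph{Part (i).} The function $D=(\Lambda_m-\Lambda_0)(\cdot|z)$ is $2$-Lipschitz and vanishes at $0$. If $|D(t)|=\alpha$, then $t\ge\alpha/2$ and $|D|\ge\alpha/2$ on $[t-\alpha/4,t]$. Hence $\int|D|^p\ge\alpha^{p+1}2^{-p-2}$, so that $D^*(1)\le4\|D\|_{L_p}^{p/(p+1)}$. By Jensen's inequality, $\min_m\|S_m-S_0\|_\infty\le c\,\varepsilon_p^{p/(p+1)}$. Corollary \ref{cor} gives the result.

\emph{Part (ii).} In the Sobolev space $W^{1,2}[0,1]$, consider the closed bounded convex sets
\begin{align*}
\mathcal Y&=\{y:\ q\le y\le1,\ \|y'\|_{L_2}\le\sqrt{3L}\},\\
\mathcal H&=\{H:\ H(1)=0,\ |H|\le1/q,\ \|H'\|_{L_2}\le3\sqrt L/q^2\}.
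\end{align*}
The function $y(t)=\P(X\ge t\mid Z=z)$ belongs to $\mathcal Y$, because $|y'|\le L+2$ and $\int|y'|\le1$. For $H\in\mathcal H$ and $V$ a difference of curves, integration by parts gives
\[
\E\Big[\int_0^XH\,\diff V\ \Big|\ Z=z\Big]=\int_0^1Hy\,\diff V=-\int_0^1(Hy)'V\,\diff t=:\Phi_V(H,y).
\]
On $\mathcal H\times\mathcal Y$ we have $|\Phi_V|\le5\sqrt L\,q^{-2}\|V\|_{L_2}$.

Let $D\ne0$ in $L_2$. For each $y\in\mathcal Y$, the function $H(t)=\int_t^1D\,\diff s/(y(t)\|D\|_{L_2})$ belongs to $\mathcal H$ and gives $\Phi_D(H,y)=\|D\|_{L_2}$. The form $\Phi_D$ is bilinear and continuous, and both sets are convex and weakly compact. By the minimax theorem \cite{Sion},
\[
\max_{H\in\mathcal H}\min_{y\in\mathcal Y}\Phi_D(H,y)\ge\|D\|_{L_2}.
\]
The inner minimum is continuous in $(H,D)\in W^{1,2}\times L_2$. In a fixed dense sequence of $\mathcal H$, let $K_D$ be the first element for which it exceeds $\|D\|_{L_2}/2$. This choice is measurable. Put
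\[
H_D=\|D\|_{L_2}(K_D-K_{-D})/2,
\]
and $H_D=0$ if $D=0$ in $L_2$.

Apply this construction for each $z$. Since $\mathcal H$ is symmetric and convex, the assumptions of Proposition \ref{prop:select} hold for $\tn D^2=\E\int_0^1D(t|Z)^2\diff t$, with $a=1/2$, $b=5\sqrt L/q^2$ and $v=1/q$. \qed

\subsection{Proof of Theorem \ref{thm:lower}}

Let the type $U$ be uniform on $[1/4,1/2]$, and put $k_u(t)=(h-|t-u|)_+$. Under type $u$, the cumulative hazard is $t-k_u(t)$. The hazard is thus $0$ just before $u$, $2$ just after $u$, and $1$ elsewhere. The censoring time is uniform on $[u-h/4,u+h/4]$ with probability $1/2$, and infinite otherwise.

Every model of Lemma \ref{lem:hide} built from these types lies in $\mathcal P(1/h)$. With $\Lambda_1(t)=t$, it satisfies
\begin{equation}\label{eq:close}
\|S_1-S_0\|_p\le\|k_u\|_{L_p}\le h^{1+1/p}.
\end{equation}

Under the mixed law $Q$, let $y(t)=Q(X\ge t)$. Let $f$ and $g$ be the sub-densities of the observed failures and of the observed censorings on $[0,1)$. Define
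\[
\Lambda_2(t)=\int_0^t\frac fy,\qquad\Gamma(t)=\int_0^t\frac gy,\qquad\text{so that}\quad\Lambda_2+\Gamma=-\log y .
\]
Consider the model in which $T$, $C$ and $Z$ are independent, and $T$ and $C$ have cumulative hazards $\Lambda_2$ and $\Gamma$. In this model, $(X,\delta)$ also has law $Q$. The hazard $f/y$ is an average of hazards bounded by $2$, and $\varepsilon_p=0$.

We now show that $\Lambda_2$ is far from $\Lambda_1$. Let $G(t)=\P(C\ge t)$, averaged over the type. It decreases from $1$ to $1/2$, and $|G'|\le2$. Since $\E(e^{k_U(t)}-1)\le4e^hh^2$,
\[
G(t)\le e^ty(t)\le(1+9h^2)\,G(t).
\]
Wherever the censoring density of type $u$ is positive, we have $3h/4\le k_u\le h$. Hence
\[
e^{3h/4}|G'(t)|\le e^tg(t)\le e^h|G'(t)|.
\]
Using $\int|G'|/G=\log2$ and $h\le1/80$, we obtain
\[
(1+h/2)\log2\le\Gamma(1)\le e^h\log2,\qquad g/y\le5 .
\]
In particular, the second model lies in $\mathcal P(1/h)$. For $t\in[3/5,1]$ we have $y(t)=e^{-t}/2$ and $\Gamma(t)=\Gamma(1)$. Therefore $\Lambda_2(t)\le t-(h\log2)/2$ on this interval, and
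\[
\|S_1-S_2\|_p\ge\frac25\,e^{-1}\,\frac{h\log2}2\ge\frac h{20}.
\]

Any estimator is thus at distance at least $h/40$ from $S_1$ or from $S_2$. Take $K=3n^2$ in Lemma \ref{lem:hide}. Then one of two things holds:
\begin{itemize}
\item $\|\hat S-S_2\|_p\ge h/40$ with probability at least $1/3$ in the second model;
\item $\|\hat S-S_1\|_p\ge h/40$ with probability at least $1/3$ for some realization of the types.
\end{itemize}
In the first case we are done. In the second, \eqref{eq:close} and $h^{1/p}\le1/80$ give $\|\hat S-S_0\|_p\ge h/80$. \qed

\subsection{Proof of Theorem \ref{thm:cox}}

We first show that the baseline estimator tolerates misspecification.

\begin{lemma}\label{lem:base}
Let $r$ be a fixed measurable function with values in $[0,1]$, and let $B$ be a baseline as in Section 4. Then
\[
\E\|r\hat B_r-\Lambda_0\|^2\le c\,\big(\|rB-\Lambda_0\|^2+A^2\log n/n\big).
\]
\end{lemma}

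\begin{proof}
Put $r_i=r(Z_i)$, $w_i=w(X_i)$, $V_i=\Lambda_0(\cdot|Z_i)-r_iB$ and $e_i=V_i^*(X_i)$. Then $\E e_i^2=\|rB-\Lambda_0\|^2$. Let $\varphi(x)=\sup_{t\le x}|\hat B_r(t)-B(t)|$, which is nondecreasing and at most $A$. We first bound $\sum_kr_k^2\varphi(X_k)^2$.

The individuals with $w_k<\lambda$ have total weight $\sum r_k^2<\lambda$, since they are all at risk at the smallest of their times. So those with $w_k<1$ contribute at most $A^2$. Let $M_i=N_i-\int Y_i\,\diff\Lambda_0(\cdot|Z_i)$. If $w(t)\ge1$, then
\begin{equation}\label{eq:dec}
|\hat B_r(t)-B(t)|\le\Big|\sum_ir_i\int_0^{t\wedge X_i}\frac{\diff V_i}w\Big|+\Big|\sum_ir_i\int_0^t\frac{\diff M_i}w\Big|.
\end{equation}

\emph{The bias.} The function $1/w$ is nondecreasing, and $V_i$ gives mass at most $2e_i$ in absolute value to any subinterval of $(0,X_i]$. For $t\le X_k$, the first term of \eqref{eq:dec} is therefore at most
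\[
b_k=2\sum_i\frac{r_ie_i}{\max(w_i,w_k)}.
\]
Discard the individuals with $r_i=0$ and order the others by decreasing $X_i$. Assign to them consecutive intervals of $(0,\infty)$ of lengths $r_i^2$, starting from $0$. The interval of $i$ lies in $(0,w_i]$. Let $\psi$ equal $e_i/r_i$ on this interval, and $0$ outside all of them. For $x$ in the interval of $k$,
\[
b_k\le2\int_0^\infty\frac{\psi(y)}{\max(x,y)}\,\diff y .
\]
The kernel $1/\max(x,y)$ has norm $4$ on $L_2(0,\infty)$ \cite[Theorem 341]{HLP}. Hence $\sum_kr_k^2b_k^2\le64\sum_ie_i^2$.

\emph{The martingale.} For $0\le j\le\log_2n$, let $\mathsf m_j=\sum_ir_i\int\one\{w\ge2^j\}w^{-1}\diff M_i$. The integrand is predictable, and no two of the $N_i$ jump together. By Doob's inequality, and with the same intervals as above,
\[
\E\sup_t\mathsf m_j(t)^2\le4\,\E\sum_i\frac{r_i^2}{\max(2^j,w_i)^2}\le4\int_0^\infty\frac{\diff x}{\max(2^j,x)^2}=\frac8{2^j}.
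\]
If $2^j\le w_k<2^{j+1}$, the second term of \eqref{eq:dec} equals $|\mathsf m_j(t)|$ for $t\le X_k$. These individuals have total weight less than $2^{j+1}$. Summing over $j$ and adding the bias,
\begin{equation}\label{eq:emp}
\E\sum_kr_k^2\varphi(X_k)^2\le A^2+128\,n\|rB-\Lambda_0\|^2+32(1+\log_2n).
\end{equation}

\emph{From the sample to the population.} Let $\mu(I)=\E[r(Z)^2\one\{X\in I\}]$, and let $\mu_n$ be its empirical version. Put $\zeta=\sup_I\{\mu(I)-2\mu_n(I)\}$, where $I$ ranges over the empty set and the intervals of the form $[t,\tau]$ or $(t,\tau]$. The sets $\{\varphi^2>\lambda\}$ are of this form, so
\[
\|r(\hat B_r-B)\|^2=\int\varphi^2\diff\mu\le2\int\varphi^2\diff\mu_n+A^2\zeta .
\]
For $1\le k\le n$, let $I^k$ be the smallest such interval with $\mu(I^k)\ge k/n$, if there is one, and let $I^0=\emptyset$. Then $\zeta\le1/n+\max_k\{\mu(I^k)-2\mu_n(I^k)\}$. Any variable $\xi$ with values in $[0,1]$ satisfies $\E e^{-\xi}\le e^{-\E\xi/2}$. Hence
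\[
\E\exp\big(n\{\mu(I^k)-2\mu_n(I^k)\}/2\big)\le1,
\]
and Jensen's inequality gives $\E\zeta\le(1+2\log(n+1))/n$. With \eqref{eq:emp} and the triangle inequality, this proves the lemma.
\end{proof}

We use three standard facts \cite[Chapters 12 and 13]{DGL}.
\begin{enumerate}
\item If $g$ ranges over a vector space of functions of dimension $\nu$ and $g_0$ is fixed, the sets $\{g>g_0\}$ form a class of Vapnik--Chervonenkis dimension at most $\nu$.
\item A class of dimension at most $\nu$ has at most $(k+1)^\nu$ traces on $k$ points.
\item For a countable class of dimension at most $\nu$, the probability that some set of measure larger than $\epsilon$ contains none of $n$ independent points is at most $2(2n+1)^\nu2^{-n\epsilon/2}$.
\end{enumerate}

Let $|J|=s$. The vector $(\lceil nr_{b,\beta}(Z_i)\rceil)_i$ is determined by which of the $n(n-1)$ inequalities $b+f_\beta(Z_i)>\log(k/n)$ hold, for $1\le k<n$. By the first two facts, at most $n^{2(s+1)}$ functions are kept for $J$. The weights of Procedure \ref{proc:cox} therefore satisfy $\sum e^{-\Delta}\le\sum_s2^{-s-1}\le1$.

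Now fix $(B,b,\beta)$, let $J$ be the support of $\beta$, and put $r_0=r_{b,\beta}$. By dominated convergence we may assume that $b$ and $\beta$ are rational. Let $r$ be the function kept for $J$ in the class of $r_0$. Neither of the sets $\{r>r_0+1/n\}$ and $\{r<r_0-1/n\}$ contains a point of the first sample. As $r$ varies, each of them ranges over a class of dimension at most $s+1$, by the first fact. Integrating the bound in the third fact gives
\[
\E\,(r(Z)-r_0(Z))^2\le c\,(s+1)\log n/n,
\]
where the expectation is over the first sample and an independent $Z$. It follows that
\[
\E\|rB-\Lambda_0\|^2\le2\|r_0B-\Lambda_0\|^2+cA^2(s+1)\log n/n .
\]
Apply Lemma \ref{lem:base} conditionally on the first sample, and then Theorem \ref{thm:main} conditionally on the first two. Since the weight of $r\hat B_r$ is at most $c(s+1)\log(Mn)$, the theorem follows. \qed

\appendix
\section{Proof of Proposition \ref{prop:score}}

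We first show that, in discrete time, the excess risk of a proper score is a sum of one term per time point.

Put $t_k=k\tau/K$. For $h\in(0,1)^K$, let $F_h$ be the discrete law with hazard $h_k$ at $t_k$. Write $L_k(g,h)=R_{t_k}(F_g,F_h)$, $L_0=0$ and $P_k(h)=\prod_{j<k}(1-h_j)$. Then
\begin{equation}\label{eq:incr}
L_k(g,h)-L_{k-1}(g,h)=P_k(h)\{h_ka_k(g)+(1-h_k)b_k(g)\},
\end{equation}
where
\[
a_k(g)=\ell(F_g;t_k,1)-\ell(F_g;t_{k-1},0),\qquad b_k(g)=\ell(F_g;t_k,0)-\ell(F_g;t_{k-1},0),
\]
and $\ell(\cdot;t_0,0)$ is read as $0$. Using two values of $h_k$ in \eqref{eq:incr} shows that $a_k$ and $b_k$ are continuous.

Let $\mathcal E_k(h)=L_k(h,h)$. Since the score is proper,
\[
L_k(h',h')-L_k(h',h)\le\mathcal E_k(h')-\mathcal E_k(h)\le L_k(h,h')-L_k(h,h).
\]
The function $L_k(g,\cdot)$ is a polynomial whose coefficients are continuous in $g$. So $\mathcal E_k$ is differentiable, and its gradient is that of $L_k(g,\cdot)$ at $g=h$.

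Now set $\phi_k(h)=h_ka_k(h)+(1-h_k)b_k(h)$, so that $\mathcal E_k-\mathcal E_{k-1}=P_k\phi_k$. Comparing the gradient of this product with that of \eqref{eq:incr} gives
\[
\partial_j\phi_k=0\quad(j\ne k),\qquad\partial_k\phi_k=a_k-b_k .
\]
Hence $\phi_k$, and therefore $a_k$ and $b_k$, depend only on the $k$th coordinate. For fixed $h$ it follows that
\[
\Psi(g):=L_K(g,h)-L_K(h,h)=\sum_k\psi_k(g_k),\qquad\psi_k(h_k)=0 .
\]
Each $\psi_k$ is nonnegative, as one sees by changing only the $k$th coordinate of $h$.

Let $F_0$ and $F$ be exponential with rates $\lambda_0$ and $\lambda$. Choose an integer $m\ge2$ with $m\lambda_0>\lambda$, and put $\lambda'=(m\lambda_0-\lambda)/(m-1)$. For large $K$, take $h_k=\lambda_0\tau/K$ and $g_k=\lambda\tau/K$. For $i=1,\dots,m$, let $g^{(i)}_k$ equal $\lambda\tau/K$ if $k\equiv i\pmod m$, and $\lambda'\tau/K$ otherwise. Then
\[
0\le\Psi(g)\le\sum_{i=1}^m\Psi(g^{(i)}).
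\]
As $K\to\infty$, the functions $F_h$ and $F_{g^{(i)}}$ converge uniformly to $F_0$, and $F_g$ converges uniformly to $F$. By continuity the right side tends to $0$, while $\Psi(g)$ tends to $R_\tau(F,F_0)-R_\tau(F_0,F_0)$. \qed

\end{document}
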